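# Time analyticity for nonlocal parabolic equations: measurable kernels, the optimal tail class, and the sharp radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Zeng and Zhang proved that solutions of $\partial_tu=Lu$, with $L$ a stable-like operator of order $\alpha$, are analytic in time if the kernel is even and Hölder continuous and $|u|\le C(1+|x|)^{\alpha-\varepsilon}$. We prove analyticity, uniqueness and backward uniqueness for merely measurable kernels that need not be even, assuming only that the nonlocal tail of $u$ is integrable in time. Nonnegative solutions need no assumption on their size and satisfy $|\partial_t^ku|\le C^kk!\,t^{-k}u$. For even, uniformly continuous kernels, solutions extend to the whole half-plane $\operatorname{Re}t>0$. Counterexamples show that the integrability exponent is optimal and that the half-plane result fails without uniform continuity.

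## 1. Introduction

### 1.1 Setting

Fix $d\ge1$, $0<\alpha<2$ and $0<\kappa_0\le\kappa_1$. Constants depending only on these numbers are called *universal*. Let $\mathcal K$ be the set of measurable $K:\mathbb R^d\to[\kappa_0,\kappa_1]$. When $\alpha=1$ we also require the usual condition $\int_{r<|z|<R}zK(z)|z|^{-d-1}dz=0$ for all $0<r<R$. Put
$$L^Kf(x)=\mathrm{p.v.}\int\big(f(x+z)-f(x)-\chi_\alpha(z)\,z\cdot\nabla f(x)\big)\frac{K(z)}{|z|^{d+\alpha}}\,dz,$$
where $\chi_\alpha=0,\ 1_{B_1},\ 1$ for $\alpha<1,\ \alpha=1,\ \alpha>1$ respectively. For even $K$ the gradient term is omitted.

Throughout, $\kappa(x,z)$ is measurable and $\kappa(x,\cdot)\in\mathcal K$ for every $x$. We study
$$\partial_tu=Lu\quad\text{in }(0,T)\times\mathbb R^d,\qquad Lf(x)=L^{\kappa(x,\cdot)}f(x).\tag{1.1}$$
We call $\kappa$ *even* if it is even in $z$. We call it *Hölder* or *uniformly continuous* if it is so in $x$, uniformly in $z$. Set
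$$\omega_r(x)=\frac{r}{(r^{1/\alpha}+|x|)^{d+\alpha}},\qquad \omega=\omega_1,\qquad \|f\|_\omega=\int|f|\,\omega,$$
$$\mathcal A_rg(t,x)=\frac1r\int_{t-r}^t\big(\omega_r*g(s,\cdot)\big)(x)\,ds .$$
The integral defining $Lf$ converges absolutely at infinity exactly when $f\in L^1_\omega=\{\|f\|_\omega<\infty\}$.

A *classical solution* is a continuous $u$, with $u(t)\in L^1_\omega$ for all $t$, such that $\partial_tu$ and $Lu$ exist and agree at every point. Our tail condition is
$$t\mapsto\|u(t)\|_\omega\ \text{ is locally integrable on the open time interval.}\tag{T}$$

### 1.2 Previous results

Dong, Zeng and Zhang [DZZ, Theorem 1.2] treat even Hölder kernels. They prove the heat kernel bound $|\partial_t^kp(t,x,y)|\le C^{k+1}k^kt^{-k}\omega_t(x-y)$ for $t\le1$. For smooth solutions with $|u|\le C(1+|x|)^{\alpha-\varepsilon}$ they prove uniqueness, the heat kernel representation, and time analyticity with a small unspecified radius. I know of no stronger result on time analyticity of growing solutions of (1.1). The closest related results are these.

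- Chen and Zhang constructed the heat kernel for even Hölder kernels and proved that the semigroup is analytic on $L^p$, $1\le p<\infty$ [CZ1]. They later constructed it without evenness [CZ2].
- For rough kernels, Chang-Lara and Kriventsov [CK] proved Hölder continuity of $\partial_tu$ when the exterior data are Hölder in time. They also treat nonlinear equations.
- Uniqueness in weighted $L^1$ classes and for nonnegative solutions is known for the fractional Laplacian [BPSV, BSV] and for a class of symmetric translation-invariant operators [GQSV].
- For nonnegative solutions of the fractional heat equation, first-order estimates of Li–Yau type appear in [BSV, WZ]. Harnack inequalities without waiting time hold for rough operators in divergence form [LW].

### 1.3 New results

Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. Holomorphic extensions in $t$ take values in $L^1_\omega$. Those we construct are also holomorphic for each fixed $x$.

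**Theorem 1 (measurable kernels).** There are universal $C,\theta_0>0$ such that every classical solution of (1.1) satisfying (T) extends holomorphically to $t\in\Sigma_{\theta_0}$, and
$$|\partial_t^ku(t,x)|\le \frac{C^{k+1}k!}{r^k}\,\mathcal A_r|u|(t,x)\qquad(k\ge0,\ 0<r<t<T,\ x\in\mathbb R^d).\tag{1.2}$$

**Theorem 2 (positivity and uniqueness).** Let $u$ be a classical solution of (1.1).

(a) If $u\ge0$, then $\int_0^t\|u(s)\|_\omega ds<\infty$ for all $t<T$, and with a universal $C$,
$$|\partial_t^ku(t,x)|\le C^kk!\,t^{-k}\,u(t,x).$$

(b) Among classical solutions continuous on $[0,T)\times\mathbb R^d$ with $\int_0^t\|u(s)\|_\omega ds<\infty$ for all $t<T$, the initial value determines the solution. If moreover $\kappa$ is Hölder and $u(0)\in L^1_\omega$, such a solution equals $\int p(t,x,y)u(0,y)\,dy$.

(c) If (T) holds and $u(t_0,\cdot)=0$ for one $t_0\in(0,T)$, then $u\equiv0$.

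**Theorem 3 (sharp radius).** Let $\kappa$ be even and uniformly continuous. Every classical solution satisfying (T) extends holomorphically to $\operatorname{Re}t>0$. For every $\varepsilon>0$,
$$|\partial_t^ku(t,x)|\le C_\varepsilon\frac{(1+\varepsilon)^kk!}{r^k}\,\mathcal A_r|u|(t,x)\qquad(0<r<t<T,\ r\le1).\tag{1.3}$$
If $u\ge0$, then $|\partial_t^ku|\le C_\varepsilon(1+\varepsilon)^kk!\,t^{-k}u$ for $t\le1$. Here $C_\varepsilon$ depends only on $\varepsilon,d,\alpha,\kappa_0,\kappa_1$ and the modulus of continuity of $\kappa$.

Thus the Taylor series at time $t$ has radius at least $t$. This is optimal, since the fractional heat kernel has $p(t,0,0)=ct^{-d/\alpha}$.

**Theorem 4 (sharpness).** Let $0<\alpha<2$.

(a) For every $d\ge1$ and $\varepsilon>0$ there are an even Hölder kernel and a classical solution $u\in C^\infty(\mathbb R\times\mathbb R^d)$, $u\not\equiv0$, such that
$$u=0\ \text{ for }t\le0,\qquad |u(t,x)|\le Ct^{-1-\varepsilon}\ \text{ for }t>0.$$

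(b) For $d\ge2$ there are an even measurable kernel and a bounded smooth solution on $(0,\infty)\times\mathbb R^d$ with no holomorphic extension to $\operatorname{Re}t>0$.

By (a), analyticity and uniqueness both fail if $L^1$ in time is replaced by $L^p$ for any $p<1$, even among the kernels of [DZZ]. The Hölder exponent in the example depends on $\varepsilon$. No optimality is claimed for a fixed operator such as the fractional Laplacian.

These theorems contain [DZZ, Theorem 1.2]. Its heat kernel bound follows from Theorem 2(a) or Theorem 3 with $u=p(\cdot,\cdot,y)$. Its growth condition gives $\mathcal A_r|u|\le C(1+|x|)^{\alpha-\varepsilon}$ for $r\le1$. For smooth $u$, (1.2) justifies differentiating (1.1) in $t$, so the Taylor coefficients $a_k=\partial_t^ku$ satisfy $a_{k+1}=La_k$.

**Methods.** The barriers in Section 3 adapt arguments of Silvestre [S] and Chang-Lara–Dávila [CD]. Iterating a Hölder estimate on differences is a device from [CC, §5.3] and [CK]. Dividing the time interval into $k$ steps is as in [DZZ]. Section 6 combines a blow-up argument with Ehrenpreis cutoffs. No heat kernel is used to prove analyticity.

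## 2. Preliminaries

### 2.1 Weights

For $s\le r$ and $k\ge1$,
$$\omega(x+y)\le(1+|y|)^{d+\alpha}\omega(x),\qquad \tfrac sr\,\omega_r\le\omega_s\le(\tfrac rs)^{d/\alpha}\omega_r,\qquad \omega_s^{*k}\le C^k\omega_s.\tag{2.1}$$
For the last bound, if $x=y_1+\dots+y_k$ then some $|y_i|\ge|x|/k$. Hence $\omega_s^{*k}(x)\le k\|\omega\|_{L^1}^{k-1}\omega_s(x/k)$, and $\omega_s(x/k)\le k^{d+\alpha}\omega_s(x)$.

The $k$-fold convolution of $\frac kr1_{(0,r/k)}$ is at most $\frac kr1_{(0,r)}$. With (2.1), this gives
$$(\mathcal A_{r/k})^kg\le C^k\mathcal A_rg\qquad(g\ge0).\tag{2.2}$$

An *admissible weight* is a function $W=\omega*g$ with $0\le g\in L^1_\omega$, $g\neq0$. Positive constants are examples. By (2.1), with a universal $C$,
$$W(x)\le CW(y)\quad(|x-y|\le4),\qquad \omega*W\le CW.\tag{2.3}$$
Let $X_W$ be the Banach space of continuous complex functions with $\|f\|_W=\sup|f|/W<\infty$. It embeds continuously in $L^1_\omega$.

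### 2.2 Generalized solutions

Classical solutions can be scarce when $\kappa$ is only measurable. We therefore prove Theorems 1, 2(a) and 2(c) in a larger class.

Let $M^+=\sup_{K\in\mathcal K}L^K$ and $M^-=\inf_{K\in\mathcal K}L^K$. For an open interval $I$, let $\mathcal P(I)$ consist of the real continuous $u$ on $I\times\mathbb R^d$, with $u(t)\in L^1_\omega$ for all $t$, that satisfy $M^-u\le\partial_tu\le M^+u$ in the viscosity sense.

The upper inequality means the following. Suppose $\phi\in C^{1,2}$, $\phi\ge u$ on $(t_0-\tau,t_0]\times B_r(x_0)$, and equality holds at $(t_0,x_0)$. Let $\phi^u$ equal $\phi(t_0,\cdot)$ in $B_r(x_0)$ and $u(t_0,\cdot)$ outside. Then $\partial_t\phi(t_0,x_0)\le M^+\phi^u(x_0)$. The lower inequality is the same condition for $-u$. Note that $M^+\phi^u(x_0)$ is nondecreasing in $r$.

Let $\mathcal S(I)$ consist of those $u$ for which every finite real linear combination of time translates of $u$ belongs to $\mathcal P$ on its domain. Classical solutions lie in $\mathcal P$, because at a touching point $\partial_t\phi\le\partial_tu=Lu\le M^+\phi^u$. They lie in $\mathcal S$ because $L$ is linear and independent of $t$. Both classes are invariant under translations and under $u\mapsto u(rt,r^{1/\alpha}x)$.

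Taylor's formula, with the cancellation condition if $\alpha=1$, gives for $K\in\mathcal K$
$$\Big|L^K\phi^u(x_0)-\int_{|z|\ge r}\big(u(t_0,x_0+z)-u(t_0,x_0)\big)\frac{K(z)\,dz}{|z|^{d+\alpha}}\Big|\le \frac{C}{r^{\alpha}}\sup_{B_r(x_0)}\big(r|\nabla\phi|+r^2|D^2\phi|\big).\tag{2.4}$$

**Lemma 2.1.** Suppose $u_j\in\mathcal P(I)$, $u_j\to u$ locally uniformly, and $|u_j|\le W$ for an admissible $W$. Then $u\in\mathcal P(I)$. The same holds for $\mathcal S(I)$.

*Proof.* Let $\phi$ touch $u$ as above, and put $\phi_\varepsilon=\phi+\varepsilon(|x-x_0|^2+|t-t_0|^2)$. The maximum points $(t_j,x_j)$ of $u_j-\phi_\varepsilon$ on the closed cylinder converge to $(t_0,x_0)$. Test $u_j$ there with $\phi_\varepsilon$ plus a constant, using the ball $B_{r/2}(x_j)$.

The resulting integrals converge uniformly in $K$. For $|z|<r/2$ this follows from the continuity of the derivatives of $\phi$. For $|z|\ge r/2$ it follows from dominated convergence and (2.3). Let $j\to\infty$ and $\varepsilon\to0$, and use monotonicity in $r$. The same argument applies to $-u$ and to combinations of translates. ∎

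### 2.3 Cited results

**(F1) Hölder estimate** [SS, Theorem 1.1 and §7]. Let $v$ be bounded and continuous on $[-1,0]\times\mathbb R^d$. Suppose $M^-v-C_0\le\partial_tv\le M^+v+C_0$ in the viscosity sense in $(-1,0]\times B_1$. Then, with universal $\gamma\in(0,1)$ and $C$,
$$[v]_{C^\gamma((-2^{-\alpha},0]\times B_{1/2})}\le C(\|v\|_\infty+C_0).$$

**(F2) Heat kernel** [CZ1, Theorem 1.1], [CZ2, Theorem 1.1]. If $\kappa$ is Hölder, $L$ has a Markov heat kernel with $p(t,x,y)\asymp\omega_t(x-y)$ on bounded time intervals. The functions $p(\cdot,\cdot,y)$ and $P_tf=\int p(t,\cdot,y)f(y)dy$, for bounded uniformly continuous $f$, solve (1.1). They are classical solutions, being $C^\theta$ in $x$ for some $\theta>\alpha$, locally uniformly in $t>0$. Also $P_tf\to f$ uniformly as $t\to0$, and $P_tf-f=\int_0^tP_sLf\,ds$ for $f\in C_b^2$.

**(F3) Marchaud's inequality** [DL, Ch. 2, Theorem 8.1]. Let $f$ be continuous on a closed interval of length $1/2$, and let $\Omega_m$ be its $m$-th modulus of smoothness in the sup norm. For $m\ge2$ and $h\le 1/2$,
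$$\Omega_1(h)\le C_mh\Big(\|f\|_\infty+\int_h^{1/2}\Omega_m(\sigma)\sigma^{-2}d\sigma\Big).$$

**Remark.** The class $\mathcal S$ contains the solutions obtained by approximating a measurable $\kappa$. Mollify $\kappa$ in $x$ and solve with initial value $f\in C_b^2$. By (F2), the solutions satisfy $|u_j|\le\|f\|_\infty$ and $|u_j-f|\le C_ft$. By (F1) and Lemma 2.1, a subsequence converges to some $u\in\mathcal S((0,\infty))$ with $u(0)=f$. Theorem 1 applies to every such limit.

## 3. Two barrier estimates

**Lemma 3.1.** Let $-1\le a<0<b$. Let $u\in\mathcal P((a,b))$ be continuous up to $t=a$. If $a>-1$, assume $u(a,\cdot)=0$ on $B_1$. Then, with a universal $C$,
$$|u(0,0)|\le C\int_a^0\|u(s)\|_\omega\,ds.$$

*Proof.* Put $n=d+\alpha$ and $N(t)=\|u(t)\|_\omega$. We may assume $N$ is integrable. It is lower semicontinuous by Fatou's lemma. For $\varepsilon>0$ define
$$\Psi(t,x)=(1-|x|^2)^{-n}+(1+t)^{-n/\alpha},\qquad m(t)=\varepsilon+A\int_a^tN.$$
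We claim that $u<m\Psi$ on $(a,0]\times B_1$ for a large universal $A$. Applying this to $\pm u$ and letting $\varepsilon\to0$ proves the lemma.

The claim holds near $|x|=1$ and near $t=a$. If it fails, there is a first contact point $(t_0,x_0)$ with $t_0>a$ and $|x_0|<1$. Put
$$\rho=\Psi(t_0,x_0)^{-1/n}\le\min\{1-|x_0|^2,(1+t_0)^{1/\alpha}\},\qquad H=u(t_0,x_0)=m(t_0)\rho^{-n}>0.$$
By lower semicontinuity, $m(t)\le\tilde m(t):=m(t_0)+\frac A2N(t_0)(t-t_0)$ for $t\le t_0$ near $t_0$. So $\phi=\tilde m\Psi$ touches $u$ from above.

Use the ball of radius $r=\theta\rho$, with $\theta\le1/8$. On it $1-|x|^2\ge\rho/2$, so at time $t_0$ we have $|\nabla\phi|\le CH/\rho$ and $|D^2\phi|\le CH/\rho^2$. Also
$$\partial_t\phi(t_0,x_0)\ge\tfrac A2N(t_0)\rho^{-n}-C\theta^\alpha Hr^{-\alpha}.$$
For $|z|\ge r$ we have $1+|x_0+z|\le3|z|/r$. Hence (2.4) gives
$$M^+\phi^u(x_0)\le Cr^{-n}N(t_0)-cHr^{-\alpha}+C\theta Hr^{-\alpha}.$$
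The viscosity inequality now yields
$$\big(\tfrac A2-C\theta^{-n}\big)N(t_0)\rho^{-n}\le(C\theta+C\theta^\alpha-c)Hr^{-\alpha}.$$
Choose $\theta$ so that the right side is negative, and then $A$ so that the left side is nonnegative. This is a contradiction. ∎

Scaling the case $a=-1$ gives
$$|u(t,x)|\le C\mathcal A_r|u|(t,x)\qquad(u\in\mathcal P(I),\ [t-r,t]\subset I).\tag{3.1}$$

**Lemma 3.2.** If $0\le u\in\mathcal P(I)$ and $[t-r,t]\subset I$, then $\mathcal A_ru(t,x)\le Cu(t,x)$ with a universal $C$.

*Proof.* Scale to $r=1$ and $(t,x)=(0,0)$. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1=\eta(0)$. The function $M^-\eta$ is continuous, and it is positive wherever $\eta=0$. So there are universal $B,c_1>0$ with $M^-\eta+B\eta\ge c_1$ on $\overline B_1$.

Let $c_2=\min\{\kappa_0,c_1/\|\omega\|_{L^1}\}$ and $N_R(t)=\int_{B_R}u(t)\,\omega$, a continuous function. Let $m\ge0$ solve $m'=c_2N_R-Bm$ with $m(-1)=0$. We claim that $u>\phi:=m\eta-\varepsilon(2+t)$ on $[-1,0]\times\mathbb R^d$.

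Otherwise there is a first contact point $(t_0,x_0)\in(-1,0]\times B_1$, and $u\ge\phi$ everywhere up to time $t_0$. Apply the lower viscosity inequality and let the radius of the ball tend to zero. Since $|y-x_0|^{-d-\alpha}\ge\omega(y)$, at the contact point
$$\partial_t\phi\ge mM^-\eta+c_2\int(u-\phi)(t_0)\,\omega\ge m(c_1-B\eta)+c_2N_R-c_2m\|\omega\|_{L^1}\ge c_2N_R-Bm\eta.$$
But $\partial_t\phi=(c_2N_R-Bm)\eta-\varepsilon$ is strictly smaller. This proves the claim.

Hence $u(0,0)\ge m(0)\ge c_2e^{-B}\int_{-1}^0N_R$. Let $R\to\infty$. ∎

## 4. Proof of Theorem 1

Let $u\in\mathcal S(I)$ satisfy (T), and write $\Delta_hu(t,x)=u(t,x)-u(t-h,x)$. Every $\Delta_h^ju$ again lies in $\mathcal S$ and satisfies (T). In Steps 1–3 we assume $[t-r,t]\subset I$.

**Step 1: a Hölder bound.** We show that
$$|\Delta_hu(t,x)|\le C(h/r)^\gamma\mathcal A_r|u|(t,x)\qquad(0<h\le r/2).\tag{4.1}$$
Scale to $r=2$ and $(t,x)=(0,0)$, and let $W=\omega*\int_{-2}^0|u(s)|ds$. By (3.1), $|u(s,\cdot)|\le CW$ for $s\in[-1,0]$. By (2.3), both $\sup_{B_4}|u(s)|$ and $\|u(s)\|_\omega$ are then at most $CW(0)$.

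Take a cutoff $\zeta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Then $v=\zeta u$ satisfies the hypotheses of (F1) with $\|v\|_\infty+C_0\le CW(0)$. Since $W(0)\le C\mathcal A_2|u|(0,0)$, this proves (4.1) for $h<2^{-\alpha}$. For larger $h$ it follows from the sup bound.

**Step 2: a Lipschitz bound.** We show that
$$|\Delta_hu(t,x)|\le C(h/r)\,\mathcal A_r|u|(t,x)\qquad(0<h\le r/2).\tag{4.2}$$
Scale to $r=1$ and $(t,x)=(0,0)$, and put $E=\mathcal A_1|u|(0,0)$. Fix an integer $m\ge2/\gamma$ and let $\sigma=1/(4m)$. Apply (4.1) at scale $\sigma$ successively to $\Delta_h^{m-1}u,\dots,u$, and use (2.1) and (2.2). For $h\le\sigma/2$ and $s\in[-\frac12,0]$ this gives
$$|\Delta_h^mu(s,0)|\le Ch^2(\mathcal A_\sigma)^m|u|(s,0)\le Ch^2\mathcal A_{1/4}|u|(s,0)\le Ch^2E.$$
By (3.1), also $|u(s,0)|\le CE$ for these $s$. So $u(\cdot,0)$ on $[-\frac12,0]$ has $\Omega_m(h)\le CEh^2$ for all $h$. Now (F3) gives (4.2).

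**Step 3: all derivatives.** Apply (4.2) at scale $r/k$ successively to $\Delta_h^{k-1}u,\dots,u$. For $h\le r/(2k)$, (2.2) gives
$$h^{-k}|\Delta_h^ku|\le(Ck/r)^k(\mathcal A_{r/k})^k|u|\le (C'k/r)^k\mathcal A_r|u|.$$
The right side is locally bounded in $t$. So every distributional derivative of $u(\cdot,x)$ is locally bounded, and $u(\cdot,x)$ is smooth. Let $h\to0$ and use $k^k\le e^kk!$ to obtain (1.2). The case $k=0$ is (3.1).

**Step 4: extension to a sector.**

**Lemma 4.1.** Suppose $[0,1]\subset I$ and $W=\mathcal A_1|u|(1,\cdot)\not\equiv0$. Then $u|_{(0,1)}$ extends to a holomorphic map $U:\Sigma_{\theta_0}\to X_W$. On each compact subset, $\|U\|_W$ is bounded in terms of that subset and universal constants.

*Proof.* Call $b\ge1$ *good* if $u|_{(0,1)}$ extends to $U\in\mathcal S((0,b))$ with $\sup_J\|U\|_W\le C_J$ for each compact $J\subset(0,b)$, where $C_J$ is independent of $u$. By (3.1) and (2.1), $b=1$ is good.

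Let $b$ be good. By (1.2) with $r=t/2$, together with (2.1) and (2.3),
$$|\partial_t^kU(t,x)|\le C_J'\,k!\,(ct)^{-k}W(x)\qquad(t\in J)$$
for a universal $c\in(0,1)$. By Taylor's formula, $U$ is analytic with values in $X_W$. Its Taylor series extend it, with locally uniform bounds, to the union of the discs $|z-t|<ct$, $0<t<b$. This union contains $(0,(1+c)b)$.

We check that the extension lies in $\mathcal S$. Write any $t_1\in(0,(1+c)b)$ as $s+\sigma$ with $s<b$ and $0\le\sigma<cs$. For small $|\tau|$,
$$U(t_1+\tau)=\sum_k\frac{\sigma^k}{k!}\partial_t^kU(s+\tau).$$
Truncate the series and replace derivatives by difference quotients. This exhibits $\tau\mapsto U(t_1+\tau)$ as a uniform limit, in $X_W$, of finite combinations of translates of $U|_{(0,b)}$. The same holds for finite combinations of such functions. Membership in $\mathcal P$ is local in time, so Lemma 2.1 applies.

Thus $(1+c)b$ is good. Iterating proves the lemma with $\theta_0=\arcsin c$. ∎

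Now let $u\not\equiv0$ be defined on $(0,T)$. By analyticity it vanishes identically on no time interval. Rescale $[a,b]\subset(0,T)$ to $[0,1]$. The lemma extends $u$ to $a+\Sigma_{\theta_0}$, and the extension agrees with $u$ on $(a,T)$ by analyticity. Let $a\to0$. ∎

## 5. Proof of Theorem 2

**(a)** Lemma 3.2 with $r\uparrow t$ gives the integrability. Then (1.2) and Lemma 3.2, again with $r\uparrow t$, give the estimate.

**(b)** Let $w\in\mathcal P((0,T))$ be continuous up to $t=0$, with $w(0,\cdot)=0$ on $B_R(x)$ and $R^\alpha>t$. Lemma 3.1 at scale $R$ gives
$$|w(t,x)|\le C\int_0^t\!\!\int\frac{|w(s,y)|}{(R+|x-y|)^{d+\alpha}}\,dy\,ds.\tag{5.1}$$
Take $w$ to be the difference of two solutions and let $R\to\infty$. Dominated convergence gives $w=0$.

For the representation, put $u_0=u(0)$ and $w_R=u-P_t(\zeta_Ru_0)$, where $\zeta_R\in C_c$, $0\le\zeta_R\le1$, and $\zeta_R=1$ on $B_R(x)$. By (F2),
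$$|w_R(s)|\le|u(s)|+C\omega_s*|u_0|\qquad(s\le t).$$
We have $\omega_s*\omega\le C_t\,\omega$ for $s\le t$. Indeed, the left side is bounded, and for $|y|\ge1$ it is at most $C(\omega(y/2)+\omega_s(y/2))\le C_t\,\omega(y)$.

So the $w_R$ have a common majorant in $L^1((0,t);L^1_\omega)$, and (5.1) gives $w_R(t,x)\to0$. Finally, $P_t(\zeta_Ru_0)(x)\to\int p(t,x,y)u_0(y)dy$ by dominated convergence.

**(c)** By (5.1) with initial time $t_0$, $u=0$ for $t>t_0$. Analyticity gives $u\equiv0$. ∎

## 6. Proof of Theorem 3

In this section $\kappa$ is even and uniformly continuous, and constants may also depend on its modulus of continuity. For an admissible $W$, let $\Gamma_W\subset X_W\times X_W$ be the closure of the complex subspace
$$\{(v,Lv): v\in X_W,\ Lv\text{ exists at every point},\ Lv\in X_W\}.$$

**Lemma 6.1.** For each $\delta>0$ there is $C_\delta\ge1$, independent of $W$, such that
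$$|\lambda|\,\|v\|_W\le C_\delta\|\lambda v-g\|_W$$
whenever $(v,g)\in\Gamma_W$, $|\lambda|\ge C_\delta$ and $|\arg\lambda|\le\pi-\delta$.

*Proof.* It suffices to treat $g=Lv$. Suppose the lemma fails. Then there are even kernels $\kappa_j$ with a common modulus of continuity, with operators $L_j$, and there are $W_j,v_j,\lambda_j$ such that $|\arg\lambda_j|\le\pi-\delta$ and
$$\|v_j\|_{W_j}=1,\qquad|\lambda_j|\ge j,\qquad\|\lambda_jv_j-L_jv_j\|_{W_j}\le|\lambda_j|/j.$$

*Blow-up.* Choose $x_j$ with $|v_j(x_j)|\ge W_j(x_j)/2$, and let $\rho_j=|\lambda_j|^{-1/\alpha}$. Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put
$$f_j(x)=\zeta(\rho_jx)\frac{v_j(x_j+\rho_jx)}{W_j(x_j)},\qquad\tilde\kappa_j(x,z)=\kappa_j(x_j+\rho_jx,\rho_jz).$$
Let $\tilde L_j$ have kernel $\tilde\kappa_j$, and let $\nu_j=\lambda_j/|\lambda_j|$. By (2.3), $|f_j|\le C$ and
$$|\tilde L_jf_j-\nu_jf_j|\le C(j^{-1}+\rho_j^\alpha)\quad\text{on }B_{1/(4\rho_j)}.$$
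Here the error caused by the cutoff is at most $C\rho_j^\alpha(\omega*W_j)(x_j)/W_j(x_j)\le C\rho_j^\alpha$.

Apply (F1) to the real and imaginary parts of $f_j$. Along a subsequence, $f_j\to f$ locally uniformly, where $f$ is bounded and uniformly continuous and $|f(0)|\ge1/2$. We may also assume that $\nu_j\to\nu$, with $|\nu|=1$ and $\nu\ne-1$, and that $\tilde\kappa_j(0,\cdot)$ converges weak-* in $L^\infty$ to an even $K\in\mathcal K$.

For $w\in C_b^\infty$, the map $x\mapsto(w(x+z)+w(x-z)-2w(x))|z|^{-d-\alpha}$ is continuous into $L^1(dz)$. Together with the common modulus of continuity, this shows that $\tilde L_jw\to L^Kw$ locally uniformly.

*The limit equation.* The operator $-L^K$ has the real symbol
$$\psi(\xi)=\int(1-\cos\xi\cdot z)K(z)|z|^{-d-\alpha}dz\ge c|\xi|^\alpha.$$
So $e^{-t\psi}$ is the Fourier transform of a probability density, and so is $(1+\psi)^{-1}=\int_0^\infty e^{-t}e^{-t\psi}dt$. Call the latter density $G$. We claim that
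$$f=(1-\nu)\,G*f.\tag{6.1}$$

Let $F=(1-\nu)f$, let $F_\sigma$ be a mollification of $F$, and let $w=G*F_\sigma\in C_b^\infty$. Then $(1-L^K)w=F_\sigma$. Hence $(1-\tilde L_j)(f_j-w)\to F-F_\sigma$ locally uniformly.

Fix $\vartheta\in\mathbb R$ and put $g_j=\operatorname{Re}(e^{i\vartheta}(f_j-w))$. The function $\Phi=(1+|x|^2)^{\alpha/4}$ satisfies $|\tilde L_j\Phi|\le C$, because $D^2\Phi$ is bounded and $|\Phi(x+z)-\Phi(x)|\le|z|^{\alpha/2}$. For fixed $\varepsilon>0$, the function $g_j-\varepsilon\Phi$ attains its maximum at a point $y_j$, and the $y_j$ stay bounded. There $\tilde L_jg_j\le C\varepsilon$. So for every $x$,
$$g_j(x)-\varepsilon\Phi(x)\le g_j(y_j)\le\|F-F_\sigma\|_\infty+C\varepsilon+o(1).$$
Let $j\to\infty$ and then $\varepsilon\to0$. Since $\vartheta$ is arbitrary, $|f-w|\le\|F-F_\sigma\|_\infty$. Letting $\sigma\to0$ proves (6.1).

*Contradiction.* The function $1-(1-\nu)\hat G=(\psi+\nu)/(1+\psi)$ has no zeros and tends to $1$ at infinity. By Wiener's lemma, $\delta_0-(1-\nu)G$ is invertible in the convolution algebra $\mathbb C\delta_0+L^1$. So (6.1) forces $f=0$, contradicting $|f(0)|\ge1/2$. ∎

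We now prove the theorem. Take a classical solution normalized as in Lemma 4.1, with its weight $W$ and extension $U$. We have $(U,U')\in\Gamma_W$ on $(0,1)$. Since $\Gamma_W$ is a closed subspace, this relation persists under holomorphic continuation.

Fix $\delta>0$. Suppose $U$ has been continued to a sector containing the ray $\arg z=\varphi$, where $|\varphi|\le\pi/2-\delta$. Put $V(s)=U(se^{i\varphi})$. For $\chi\in C_c^\infty(0,\infty)$, the Fourier transforms in $s$ satisfy
$$\big(\widehat{\chi V}(\tau),\,e^{-i\varphi}\widehat{\chi V'}(\tau)\big)\in\Gamma_W,\qquad i\tau\widehat{\chi V}-\widehat{\chi V'}=\widehat{\chi'V}.$$
Apply Lemma 6.1 with $\lambda=i\tau e^{-i\varphi}$, and iterate. For $|\tau|\ge C_\delta$ and all $N$,
$$\|\widehat{\chi V}(\tau)\|_W\le(C_\delta/|\tau|)^N\,\|\widehat{\chi^{(N)}V}(\tau)\|_W.\tag{6.2}$$

Fix $s>0$ and $k\ge0$, and let $N=k+2$. Let $\chi$ be the convolution of $1_{[3s/4,5s/4]}$ with $N$ copies of a standard mollifier of radius $s/(8N)$. Then $0\le\chi\le1$, $\chi=1$ near $s$, and $\operatorname{supp}\chi\subset[s/2,3s/2]$. Also $|\chi^{(N)}|\le(C_0N/s)^N$ with an absolute constant $C_0\ge1$. Put
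$$Q=\sup_{[s/2,3s/2]}\|V\|_W,\qquad R_k=C_\delta\max\{1,C_0(k+2)/s\}.$$
By (6.2), $\|\widehat{\chi V}(\tau)\|_W\le sQ\min\{1,(R_k/|\tau|)^{k+2}\}$. Fourier inversion gives
$$\|V^{(k)}(s)\|_W\le sQ\,R_k^{k+1}.$$
So the Taylor series of $V$ at $s$ has radius at least $s/(eC_0C_\delta)$. Hence $U$ continues to the sector $|\arg z-\varphi|<\theta_1$, where $\theta_1=\arcsin(1/(eC_0C_\delta))$. Its bounds on compact subsets are controlled by its bounds on compact parts of the ray.

The angle $\theta_1$ does not depend on $\varphi$. Taking $\varphi=0,\pm\theta_1/2,\pm\theta_1,\dots$, we cover $\Sigma_{\pi/2-\delta}$ in finitely many steps. As $\delta$ is arbitrary, $U$ extends to $\operatorname{Re}z>0$. On each compact subset $E$ it satisfies $|U(z,x)|\le C_EW(x)$, with $C_E$ independent of $u$.

Cauchy's estimate on $|z-1|=1/(1+\varepsilon)$ now gives (1.3) in the normalized situation. In general, rescale $[t-r,t]$ to $[0,1]$. For $r\le1$ this does not worsen the modulus of continuity. Letting $t-r\to0$ gives the extension to the full half-plane. The bound for $u\ge0$ follows from Lemma 3.2. ∎

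## 7. Proof of Theorem 4

We construct complex solutions. In each case the real or the imaginary part has the stated properties. Let $c_{d,\alpha}$ be the constant kernel for which $L=-|D|^\alpha$, where $D=-i\nabla$.

### 7.1 Part (a)

It suffices to treat $d=1$. For $d>1$, use $u(t,x_1)$ and a constant multiple of $\kappa(x_1,z_1)$, since $\int_{\mathbb R^{d-1}}|z|^{-d-\alpha}dz'=c|z_1|^{-1-\alpha}$.

The solution is an infinite cascade of wave packets. Each level is driven by a level of higher frequency located farther from the origin.

**The kernel.** Fix an integer $q\ge2$ with $q>15/(\alpha\varepsilon)$, and a large integer $\xi_0$. Put $\xi_j=\xi_0^{q^j}$ and $\mu_j=\xi_j^\alpha$. For $j\ge1$ put
$$h_j=\xi_{j-1},\qquad \epsilon_j=\xi_{j-1}^{-5},\qquad\tilde\xi_j=2\xi_j-\xi_{j-1}.$$
For large $\xi_0$, the numbers $0,\pm\xi_j,\pm\tilde\xi_j$ are at least $10$ apart, and $\mu_{j+1}\ge2\mu_j\ge4$.

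Let $\phi$ be a real even Schwartz function with $\hat\phi=1$ on $[-1,1]$ and $\operatorname{supp}\hat\phi\subset[-2,2]$. Define
$$b_j(z)=2\cos(\xi_jz)\,[\phi(z-h_j)+\phi(z+h_j)],$$
$$\kappa(x,z)=c_{1,\alpha}+\sum_{j\ge1}2\epsilon_j\cos\big((\xi_j-\xi_{j-1})x\big)\,|z|^{1+\alpha}b_j(z).$$
The $j$-th term is even in $z$. Its $C^{1/q}$ norm in $x$ is at most $C\epsilon_j\xi_j^{1/q}h_j^3=C/\xi_{j-1}$. So for large $\xi_0$, $\kappa$ is an even Hölder kernel close to $c_{1,\alpha}$. Since $b_j$ is even and $\int b_j=0$,
$$Lf=-|D|^\alpha f+\sum_{j\ge1}B_jf,\qquad B_jf=2\epsilon_j\cos\big((\xi_j-\xi_{j-1})x\big)\,(b_j*f).$$
If $v$ has spectrum in $[-1,1]$, then
$$B_j(e^{i\xi_jx}v)=\epsilon_j\big(e^{i\xi_{j-1}x}+e^{i\tilde\xi_jx}\big)\,[v(x-h_j)+v(x+h_j)].\tag{7.1}$$
Moreover, $B_j$ annihilates $e^{i\xi_lx}v$ for $l\ne j$, and $e^{i\tilde\xi_lx}v$ for all $l$.

**The packets.** For $\operatorname{Re}\lambda\ge-\mu_j/2$ and complex $|\zeta|\le2$, define
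$$F_j(\lambda,\zeta)=\prod_{l\ge j}\frac{\mu_l}{\lambda+(\xi_l+\zeta)^\alpha}\quad(j\ge0),\qquad \tilde F_j=\frac{\mu_{j-1}F_j}{\lambda+(\tilde\xi_j+\zeta)^\alpha}\quad(j\ge1).$$
For $l\ge j$ we have $|\lambda+(\xi_l+\zeta)^\alpha|\ge(1-C/\xi_l)|\lambda+\mu_l|$. The quantity $|\lambda+\mu_l|$ is at least $\mu_l-\mu_j/2$ and at least $(\mu_l+|\lambda|)/5$. Also $|\lambda+(\tilde\xi_j+\zeta)^\alpha|\ge\mu_j/4$. So the products converge to holomorphic functions, and for every $n$,
$$|F_j|+|\tilde F_j|\le C_n\prod_{l=j}^{j+n}(1+|\lambda|/\mu_l)^{-1}.\tag{7.2}$$
Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and set
$$V_j(t,x)=\frac1{2\pi}\iint e^{i\tau t+i\zeta x}\chi(\zeta)F_j(i\tau,\zeta)\,d\tau\,d\zeta.$$
Define $\tilde V_j$ from $\tilde F_j$ in the same way. These functions are smooth. Moving the $\lambda$-contour to the right shows that they vanish for $t\le0$. By construction,
$$(\partial_t+|\xi_{j-1}+D|^\alpha)V_{j-1}=\mu_{j-1}V_j=(\partial_t+|\tilde\xi_j+D|^\alpha)\tilde V_j.\tag{7.3}$$

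For $t>0$, move the contour to $\operatorname{Re}\lambda=-\mu_j/2$ and integrate by parts in $\zeta$, using Cauchy's estimates. Then (7.2), with $n=1$ and $n=k+1$ respectively, gives
$$|V_j|+|\tilde V_j|\le C\mu_j(\log\mu_{j+1})\,e^{-\mu_jt/2}(1+|x|)^{-2},\tag{7.4}$$
$$|\partial_t^k\partial_x^mV_j|+|\partial_t^k\partial_x^m\tilde V_j|\le C_{k,m,M}\,\mu_{j+k+1}^{k+1}\,e^{-\mu_jt/2}(1+|x|)^{-M}\tag{7.5}$$
for all $k,m,M$, with constants independent of $j$.

**The solution.** For $j\ge0$ define the sets of integers
$$S_j=\Big\{h_1+\dots+h_j+2\sum_{l\in E}h_l:\ E\subset\{j+1,j+2,\dots\}\text{ finite}\Big\}.$$
Different sets $E$ give different sums. For $j\ge1$ we have $S_j\subset[h_j,\infty)$, and $S_{j-1}$ is the disjoint union of $S_j-h_j$ and $S_j+h_j$.

Let $A_0=1$ and $A_j=A_{j-1}\mu_{j-1}/\epsilon_j$. Then $A_{j-1}\le A_j\le\prod_{l<j}\xi_l^7\le\xi_j^{14/q}$. Put
$$u=\sum_{j\ge0}A_je^{i\xi_jx}\sum_{s\in S_j}V_j(t,x-s)+\sum_{j\ge1}A_{j-1}e^{i\tilde\xi_jx}\sum_{s\in S_{j-1}}\tilde V_j(t,x-s).$$

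*Size.* Clearly $u=0$ for $t\le0$. For $t>0$, (7.4) gives
$$|u|\le C\sum_j\xi_j^{15/q}\mu_je^{-\mu_jt/2}\le Ct^{-1-\varepsilon}\sum_j\xi_j^{15/q-\alpha\varepsilon}\le Ct^{-1-\varepsilon}.$$

*Smoothness.* For fixed $k$, the number $\mu_{j+k+1}$ is a fixed power of $\xi_j$. So by (7.5), all differentiated series converge uniformly on $[t_0,\infty)\times\mathbb R$ for each $t_0>0$.

On $\mathbb R\times[-R,R]$, the derivative $\partial_t^k\partial_x^m$ of the $j$-th terms, $j\ge2$, is at most $C\xi_j^{N}h_{j-1}^{1-M}$. Here $M$ is arbitrary and $N$ depends only on $k,m,q$. Since $h_{j-1}=\xi_j^{1/q^2}$, this is summable for large $M$. Thus $u\in C^\infty(\mathbb R^2)$.

*The equation.* For $t\le0$, both $\partial_tu$ and $Lu$ vanish. For $t>0$ we may work termwise. By (7.3),
$$(\partial_t+|D|^\alpha)u=\sum_{j\ge1}A_{j-1}\mu_{j-1}\big(e^{i\xi_{j-1}x}+e^{i\tilde\xi_jx}\big)\sum_{s\in S_{j-1}}V_j(t,x-s).$$
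This equals $\sum_jB_ju$, by (7.1), the decomposition of $S_{j-1}$, and $\epsilon_jA_j=A_{j-1}\mu_{j-1}$. Hence $\partial_tu=Lu$.

*Nontriviality.* The spectra of the terms are separated, so
$$\phi*(e^{-i\xi_0\cdot}u(t))=\sum_{s\in S_0}V_0(t,\cdot-s).$$
Let $H(x)=\int V_0(t,x)dt=\int e^{i\zeta x}\chi(\zeta)F_0(0,\zeta)d\zeta$. We have $F_0(0,\zeta)=1+O(1/\xi_0)$ for complex $|\zeta|\le2$. Hence $H(0)=1+O(1/\xi_0)$, and $|H(x)|\le Cx^{-2}$ uniformly in $\xi_0$.

The set $S_0$ consists of $0$ and integers at least $2\xi_0$. So $\sum_{s\in S_0}H(-s)=1+O(1/\xi_0)\ne0$ for large $\xi_0$. Thus $u\not\equiv0$. ∎

### 7.2 Part (b)

Let $b$ be a real even Schwartz function with $\hat b\in C_c^\infty(\{\frac12<|\xi|<2\})$, $\hat b(e_1)=1$ and $\hat b(e_2)=-1$. Put $R_j=10^j$ and
$$\kappa(x,z)=c_{d,\alpha}+2\epsilon\sum_{j\ge0}\cos\big(R_j(x_1-x_2)\big)\,|R_jz|^{d+\alpha}b(R_jz).$$
The sum is bounded, so for small $\epsilon>0$ this is an even kernel bounded between positive constants. We have
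$$Le^{i\xi\cdot x}=\Big(-|\xi|^\alpha+2\epsilon\sum_jR_j^\alpha\,\hat b(\xi/R_j)\cos\big(R_j(x_1-x_2)\big)\Big)e^{i\xi\cdot x}.$$
Fix $j$. Let $E_1,\dots,E_4$ be $e^{iR_j\eta\cdot x}$ for $\eta=e_1,\ e_2,\ 2e_1-e_2,\ 2e_2-e_1$. Then $R_j^{-\alpha}L$ acts by
$$E_1\mapsto-E_1+\epsilon E_2+\epsilon E_3,\qquad E_2\mapsto-E_2-\epsilon E_1-\epsilon E_4,\qquad E_{3,4}\mapsto-5^{\alpha/2}E_{3,4}.$$
This matrix does not depend on $j$. It has the eigenvalue $\lambda=-1+i\epsilon$, with an eigenvector whose $E_1$-coefficient is $1$. Write that eigenvector as $f(R_jx)$. Then
$$u(t,x)=\sum_{j\ge0}2^{-j}e^{\lambda R_j^\alpha t}f(R_jx)$$
is a bounded smooth solution for $t>0$.

Take a Schwartz function $\varphi$ with $\int\varphi=1$ and $\operatorname{supp}\hat\varphi\subset B_{1/2}$. The functionals $\ell_j(g)=\int g\,e^{-iR_jx_1}\varphi\,dx$ are uniformly bounded on $L^1_\omega$, and $\ell_j(u(t))=2^{-j}e^{\lambda R_j^\alpha t}$.

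If $u$ extended holomorphically to the half-plane, then $2^{-j}e^{\lambda R_j^\alpha z}$ would be bounded in $j$ for each $z$ there. This fails at $z=\epsilon/2-i$, where $\operatorname{Re}(\lambda z)=\epsilon/2>0$. ∎
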